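\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\title{Dead cores and contact angles in sublinear problems with a Hardy potential.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the nonnegative solutions of $\Delta u+\mu\delta^{-2}u=u^p$, $0<p<1$, $\mu<1/4$, behave on an open part of a smooth boundary where their normalized boundary value is zero. For $\mu<0$ every point shows one of the behaviors known from radial solutions. For $\mu>0$ there is a further regime, given by a unique homogeneous solution in the half plane. In this regime the dead core meets the boundary at a positive angle which depends only on $p$ and $\mu$, and both the contact line and the free boundary are of class $C^{1,\alpha}$. For generic boundary data all other contact points form a set of dimension less than $N-2$.
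\end{abstract}

\noindent{\bf AMS Subject Classification}: 35J75, 35R35, 35B40, 34B16.
\smallskip

\noindent{\bf Key words}: Hardy potential, sublinear absorption, dead core, contact angle, free boundary regularity.

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded smooth domain and let $\delta(x)={\rm dist}(x,\partial\Omega)$. This paper is concerned with the boundary behavior of the nonnegative solutions of
\begin{equation}\label{original}
\Delta u+\frac{\mu}{\delta(x)^2}u=u^p\quad\text{in }\Omega,
\end{equation}
where $0<p<1$, $\mu<1/4$ and $\mu\ne0$. The potential and the absorption each favor their own rate at the boundary. The potential produces the powers $\delta^{\beta_\pm}$. The absorption produces the power $\delta^\kappa$ and allows a {\sl dead core} $\{u=0\}$, whose boundary in $\Omega$ is called the {\sl free boundary}. Here and below
$$
\beta_\pm=\frac12\pm\sqrt{\frac14-\mu},\qquad \kappa=\frac2{1-p},\qquad \mu^*=\kappa(\kappa-1),
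$$
and $c'=(\mu^*+\mu)^{1/(p-1)}$ if $\mu>-\mu^*$.

Bandle and Pozio \cite{BP1} found that a radial solution which does not vanish identically near the boundary is in one of the following regimes:
\begin{align*}
1.\quad &u/\delta^{\beta_-}\to c>0&&\text{(linear singular regime)},\\
2.\quad &u/\delta^{\beta_+}\to c>0&&\text{(linear regular regime)},\\
3.\quad &u/\delta^{\kappa}\to c'&&\text{(nonlinear regime)}.
\end{align*}
In general domains they treated the first one. Let $C_H(\Omega)\le1/4$ be the best constant in Hardy's inequality $\int_\Omega|\nabla\phi|^2\ge C_H\int_\Omega\delta^{-2}\phi^2$, $\phi\in W^{1,2}_0(\Omega)$. By \cite[Theorem C]{BP2}, if $\mu<C_H(\Omega)$ and $G\ge0$ is smooth on $\partial\Omega$, then \eqref{original} has exactly one solution with
\begin{equation}\label{datum}
u/\delta^{\beta_-}\to G\quad\text{on }\partial\Omega .
\end{equation}
The behavior of this solution where $G$ vanishes is posed in \cite{BP2} as an open problem. For $p>1$, where there are no dead cores, we refer to \cite{BMR,MN}.

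For $\mu=0$, \eqref{original} is the equation of Alt and Phillips \cite{AP}. Wang and Yu \cite{WY} proved that its free boundary can reach a flat boundary with zero data only tangentially. For the obstacle problem see \cite{SU}. Corners caused by a degenerate right-hand side in planar obstacle problems are studied in \cite{Liu} and in the papers quoted there.
\medskip

We answer the question of \cite{BP2} on any relatively open set $\Gamma\subset\partial\Omega$ such that
\begin{equation}\label{zero}
u(x)/\delta(x)^{\beta_-}\to0\quad\text{as }x\to z,\quad\text{for every }z\in\Gamma .
\end{equation}
If $\mu<0$, the radial list is complete at every point of $\Gamma$ (Theorem \ref{thneg}). Our main result is that for $\mu>0$ there is a fourth behavior, which no radial solution shows:
$$
4.\quad u(x)=\delta^\kappa f_*\Big(\frac{(x-z)\cdot\nu}{\delta}\Big)+o(|x-z|^\kappa)\qquad\text{(wedge regime)}.
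$$
Here $\nu$ is a unit tangent vector at $z$ and $f_*$ is a function determined by $p$ and $\mu$. The points of this type form a $C^{1,\alpha}$ manifold of dimension $N-2$. The free boundary is $C^{1,\alpha}$ up to this manifold, and {\sl the dead core meets $\partial\Omega$ at an angle $\theta(p,\mu)\in(0,\pi/2)$ which is independent of the solution, the domain and the dimension}. The points of $\Gamma$ not covered by the enlarged list form a set of dimension at most $N-2$, which is empty if $p\le1/5$ (Theorem \ref{thpos}).

The wedge is the typical way in which the dead core leaves the boundary. If $0<\mu<C_H(\Omega)$, then for almost every multiple of $G$ the nonlinear regime and the exceptional set together have dimension less than $N-2$. In every such domain the wedge occurs for suitable data (Theorem \ref{thgen}).
\medskip

The general plan is the one Caffarelli \cite{Ca} devised for the obstacle problem: we rescale at a point and classify the limits by convexity. In the interior, convexity of the limits goes back to \cite{AP}. Here we prove it in the tangential directions. We also use the monotonicity formula of Weiss \cite{We}, a shooting argument with an auxiliary function as in Kwong \cite{Kw}, and the idea of Monneau \cite{Mo} and of Figalli, Ros-Oton and Serra \cite{FRS} that ordered solutions separate quickly at singular points. The central new step is the uniqueness and nondegeneracy of $f_*$.

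Section 2 contains the local estimates. In Section 3 we classify the homogeneous solutions in the half-space and study the solutions close to them. The theorems are stated and proved in Section 4.

\section{Local behavior}
We set
$$
b=\beta_+,\qquad\sigma=(1-p)b,\qquad m=\kappa-b,\qquad\Lambda=\mu^*+\mu .
$$
Then $b>1/2$, $p\kappa=\kappa-2$ and $pm-\sigma=m-2$. The conditions $m>0$, $\sigma<2$ and $\mu>-\mu^*$ are equivalent. We write $x=(x',t)\in\R^{N-1}\times\R$, $H=\{t>0\}$, $B_r^+=B_r\cap H$ and $S=\partial B_1\cap H$. Vectors in $\{t=0\}$ are called tangential.

\subsection{A weighted equation}
Fix $z\in\partial\Omega$. We describe a point near $z$ by $t=\delta$ and by the geodesic normal coordinates $x'$, centered at $z$, of its projection on $\partial\Omega$. If $J$ is the volume density, then $\hat u=J^{1/2}u$ satisfies
\begin{equation}\label{hat}
\hat L\hat u:={\rm div}(A\nabla\hat u)+\Big(\frac\mu{t^2}+k\Big)\hat u=J^{\frac{1-p}2}\hat u^p,\qquad A=\begin{pmatrix}A'&0\\0&1\end{pmatrix}.
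\end{equation}
The coefficients $A,J,k$ are smooth, uniformly in $z$, and $A(0)=I$, $J(0)=1$. The dilation $\hat u\mapsto r^{-\kappa}\hat u(r\,\cdot)$, $r<1$, preserves this form and improves the bounds. We may therefore work in half balls of any fixed radius.

The first lemma is a local form of the Phragm\'en--Lindel\"of alternative of \cite{BMR}.

\begin{lemma}\label{PL}
Let $v$ be continuous with $0\le v\le t^{\beta_-}$ and $\hat Lv\ge0$ in $B_1^+$. If $v/t^{\beta_-}\to0$ at all points of $B_1\cap\{t=0\}$, then $v\le Ct^{\beta_+}$ in $B_{1/2}^+$.
\end{lemma}
{\it Proof.} Fix $0<\epsilon<\min\{1,\beta_+-\beta_-\}$. Put $h_\gamma=t^\gamma$ for $\beta_-<\gamma<\beta_+$ and $h_{\beta_\pm}=t^{\beta_\pm}(1\mp t^\epsilon)$. Since
$$
\hat Lt^\gamma=(\gamma-\beta_-)(\gamma-\beta_+)t^{\gamma-2}+kt^\gamma,
$$
we have $\hat Lh_\gamma\le-ct^{\gamma+\epsilon-2}$ for small $t$. Division by $h_{\beta_-}$ gives the following maximum principle in bounded open subsets $D$ of a thin strip $\{0<t<t_1\}$:
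\begin{equation}\label{MP}
\hat L\phi\ge0\text{ in }D,\quad\limsup_{x\to\partial D}\phi/t^{\beta_-}\le0\quad\Longrightarrow\quad\phi\le0 .
\end{equation}
Suppose that $v\le Ct^\gamma$ in $B_R^+$, and let $\gamma'=\min\{\gamma+1,\beta_+\}$. For large $K$ the function $\Psi=|x'-x_0'|^2h_\gamma+Kh_{\gamma'}$ satisfies $\hat L\Psi\le Ct^\gamma-cKt^{\gamma'+\epsilon-2}\le0$. A multiple of $\Psi$ dominates $v$ on the top and on the side of a small cylinder with axis $x'=x_0'$, hence inside it. On the axis this gives $v\le Ct^{\gamma'}$, so this bound holds in any smaller half ball. Starting from $\gamma=\beta_-$ we reach $\beta_+$ in finitely many steps. \qed

If \eqref{zero} holds and $z\in\Gamma$, then $w=t^{-b}\hat u$ is therefore bounded near $0$. It solves
\begin{equation}\label{Ew}
\cL_Aw:=t^{-2b}{\rm div}(t^{2b}A\nabla w)=q\,t^{-\sigma}w^p,
\end{equation}
where $q=J^{(1-p)/2}-k\hat u^{1-p}$. We regard $q$ as a given coefficient. Observe that
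\begin{equation}\label{coef}
|A-I|+|q-1|\le C|x|^{\sigma_0},\qquad\sigma_0=\min\{1,\sigma\}.
\end{equation}
In \eqref{Ew} we always assume that $A$ has the block form above and a bounded Lipschitz constant, that $\frac12\le A\le2$, $\frac12\le q\le2$, and that $w\ge0$ is bounded on bounded sets. The function $w_r(x)=r^{-m}w(rx)$ solves \eqref{Ew} with coefficients $A(rx)$, $q(rx)$. The limit equation is
\begin{equation}\label{model}
\cL W:=\Delta W+\frac{2b}tW_t=t^{-\sigma}W^p\quad\text{in }H .
\end{equation}
It says that $U=t^bW$ solves \eqref{original} in $H$.

From now on the spaces $L^2$ and $W^{1,2}$ on subsets of $H$ carry the measure $t^{2b}dx$, and $\|\cdot\|$ is the norm of $L^2(B_1^+)$. Note that $t^{-\sigma}\in L^2(B_1^+)$. Let $\chi_\epsilon(t)$ be a standard cut-off function, equal to $0$ for $t<\epsilon$ and to $1$ for $t>2\epsilon$. Since $2b>1$,
\begin{equation}\label{cap}
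\int|\chi_\epsilon'|^2t^{2b}\,dt\to0\quad\text{as }\epsilon\to0 .
\end{equation}
Hence bounded nonnegative $\cL_A$-subharmonic functions satisfy Caccioppoli's inequality up to $\{t=0\}$, test functions need not vanish there, and the comparison principle for \eqref{Ew} requires no condition there.

The measure $t^{2b}dx$ is doubling on $\overline H$ and satisfies Poincar\'e's inequality. This has the following standard consequences \cite{HK,St}. The embedding $W^{1,2}(B_1^+)\subset L^2(B_1^+)$ is compact. Nonnegative $\cL_A$-subharmonic functions in $W^{1,2}(B_1^+)$ satisfy $\sup_{B_{1/2}^+}v\le C\|v\|$. The $\cL_A$-harmonic functions in this space satisfy the H\"older estimate in $\overline{B_{1/2}^+}$ and, if nonnegative, Harnack's inequality.

\subsection{Growth and dead cores}
\begin{lemma}\label{growth}
Let $w$ solve \eqref{Ew} in $B_2^+$.

(i) There is $c>0$, independent of $w$, with the following property. If $x_0=(x_0',t_0)\in\overline H$, $B_r(x_0)\subset B_2$ and $w\le c\,r^\kappa(r+t_0)^{-b}$ in $B_r(x_0)\cap H$, then $w=0$ in $B_{r/2}(x_0)\cap H$.

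(ii) If $m\le0$, then $w$ vanishes near the origin.

(iii) If $m>0$, then $w$ is H\"older continuous in $\overline{B_1^+}$ and
\begin{equation}\label{Harnack}
\sup_{B_{r/2}^+}w\le C\Big(w(0)+r^{2-\sigma}\sup_{B_r^+}w^p\Big),\qquad r\le1,
\end{equation}
with $C$ independent of $w$. If $w(0)=0$, then $w\le C_1|x|^m$. The H\"older norm and $C_1$ are bounded in terms of $\sup w$.
\end{lemma}
{\it Proof.} (i) Let $\Psi=M\big(\frac43|x-x_0|^2r^{-2}-\frac13\big)_+^\kappa$. Since $(t-t_0)/t\le1$, we have $\cL_A\Psi\le Cr^{-2}M^{1-p}\Psi^p$ in $B_r(x_0)\cap H$. There $t^{-\sigma}\ge(r+t_0)^{-\sigma}$, so $\Psi$ is an upper solution for $M=c\,r^\kappa(r+t_0)^{-b}$. Thus $w\le\Psi$.

(ii) Let $M(r)=\sup_{B_r^+}w$ and suppose that $M(0+)>0$. Since $\sigma\ge2$, the function $M(r)-\epsilon(1-|x|^2r^{-2})$ is an upper solution in $B_r^+$ for some $\epsilon>0$ independent of $r\le1$. Then $M(r/2)\le M(r)-\frac34\epsilon$ for all $r$, which is absurd. Hence $M(r)\le c\le c\,r^m$ for small $r$, and (i) applies.

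(iii) Let $w_0$ be $\cL_A$-harmonic in $B_r^+$ with $w_0=w$ on $\partial B_r\cap H$. Since $\cL_At^{2-\sigma}=(2-\sigma)(1+b+pb)t^{-\sigma}$, comparison gives
$$
0\le w_0-w\le CM(r)^p(r^{2-\sigma}-t^{2-\sigma}).
$$
Harnack's inequality for $w_0$ yields \eqref{Harnack}. The H\"older estimate for $w_0$ yields ${\rm osc}_{B^+_{\vartheta r}}w\le C\vartheta^\alpha{\rm osc}_{B_r^+}w+Cr^{2-\sigma}$ for $\vartheta<1/2$. The same holds at the other points of $\{t=0\}$, and with interior estimates we obtain H\"older continuity. If $w(0)=0$, then $s(r)=r^{-m}M(r)$ satisfies $s(r/2)\le Cs(r)^p$ and is therefore bounded. \qed

{\sc In the rest of Sections 2 and 3 we assume that $m>0$.}
\medskip

We call the origin a {\sl contact point} if $w(0)=0$ but $w$ does not vanish identically near it. A {\sl profile} is a solution $W\not\equiv0$ of \eqref{model} which is homogeneous of degree $m$. By Lemma \ref{growth} all profiles satisfy $c\le\sup_{B_1^+}W\le C$, and they form a compact set under locally uniform convergence in $\overline H$.

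\begin{lemma}\label{Weiss}
Let $w$ solve \eqref{Ew}, \eqref{coef} and let the origin be a contact point. Then the limits of $w_r$ along sequences $r\to0$ form a nonempty connected set of profiles.
\end{lemma}
{\it Proof.} By Lemma \ref{growth} the curve $r\mapsto w_r$ is precompact and its limits are nontrivial solutions of \eqref{model}. The curve is continuous, so they form a connected set. To prove homogeneity we follow \cite{We}. Put
$$
E(v)=\int_{B_1^+}\Big(\frac{|\nabla v|^2}2+\frac{t^{-\sigma}|v|^{p+1}}{p+1}\Big)t^{2b}dx,\qquad
\Phi(r)=E(w_r)-\frac m2\int_Sw_r^2\,t^{2b}dS .
$$
Both $E(w_r)$ and $\Phi$ are bounded, by Caccioppoli's inequality. Let $\tilde w_r$ be the $m$-homogeneous extension of $w_r|_S$. Differentiation gives, for almost every $r$,
$$
r\Phi'(r)=(N+2\kappa-2)\big(E(\tilde w_r)-E(w_r)\big)+\frac12\int_S(x\cdot\nabla w_r-mw_r)^2t^{2b}dS .
$$
For its values on $S$, the function $w_r$ minimizes the convex functional obtained by inserting $A(rx)$ and $q(rx)$ in $E$. Hence $E(\tilde w_r)\ge(1-Cr^{\sigma_0})E(w_r)$. It follows that the last integral is integrable with respect to $dr/r$ near $0$. Every limit thus satisfies $x\cdot\nabla W=mW$. \qed

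\section{Homogeneous solutions}
\subsection{Convexity}
For a profile $W$ we put
$$
P=\{x\in H:W>0\},\quad\Sigma=P\cap S,\quad Z=\{x':W(x',0)=0\},\quad V=p\,t^{-\sigma}W^{p-1}.
$$
The function $W$ is $C^2$ in $H$ and smooth in $P$. Its tangential derivatives solve $\cL v=Vv$ in $P$ and vanish in $H\setminus P$.

\begin{lemma}\label{convex}
A profile is convex in $x'$, and its tangential derivatives are bounded on bounded sets. The set $Z$ is a closed convex cone, and $\partial_eW\le0$ for every $e\in Z$.
\end{lemma}
{\it Proof.} Let $h$ be tangential, $|h|\le1$. The function $|W(\cdot+h)-W|$ is $\cL$-subharmonic and its norm in $L^2(B_4^+)$ is at most $C|h|$. Its supremum in $B_3^+$ and the norm of its gradient in $L^2(B_3^+)$ are therefore at most $C|h|$. This proves the bound on the derivatives. It also shows that
$$
v_h=(W-\overline W)^+,\qquad\overline W=\tfrac12\big(W(\cdot+h)+W(\cdot-h)\big),
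$$
has norm at most $C|h|^2$ in $L^2(B_2^+)$. By the concavity of the $p$-th power,
$$
\cL v_h\ge t^{-\sigma}(W^p-\overline W^p)\ge Vv_h\quad\text{in }\{v_h>0\}\subset P .
$$
In particular $v_h$ is subharmonic, and $v_h\le C|h|^2$ in $B_1^+$.

We now use a variant of the barrier in \cite{WY}. Choose $K>0$ with $KW\le W^p$ in $B_1^+$ and set $\Psi=W^p-KW+c|x|^m$. In $P$ we have $(\cL-V)W^p\le0$ and $(\cL-V)W=(1-p)t^{-\sigma}W^p$. The inequality between the arithmetic and geometric means and $t\le|x|$ give
\begin{align*}
(\cL-V)\Psi&\le Cc|x|^{m-2}-t^{-\sigma}\big[(1-p)KW^p+p\,cW^{p-1}|x|^m\big]\\
&\le(Cc-K^{1-p}c^p)|x|^{m-2}\le0
\end{align*}
if $c$ is small. Since $\Psi\ge c|x|^m$, the function $(v_h-C'|h|^2\Psi)^+$ is subharmonic in $B_1^+$ and vanishes on $S$ for large $C'$. Hence $v_h(x)\le C|h|^2|x|^{pm}$ in $B_1^+$. By homogeneity
$$
v_h(x)=r^{-m}v_{rh}(rx)\le Cr^{2-m+pm}=Cr^\sigma\to0\quad\text{as }r\to0 .
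$$
Thus $W$ is convex in $x'$, and $Z$ is a convex cone. If $e\in Z$, then Lemma \ref{growth} (iii) at the point $e$ shows that $W(x+se)=s^mW(e+x/s)$ is bounded as $s\to\infty$. Being convex in $s$, it is nonincreasing. \qed

For functions on the half sphere we introduce
$$
\cQ_\gamma(\phi)=\int_\Sigma\big(|\nabla_S\phi|^2+(V-\lambda_\gamma)\phi^2\big)t^{2b}dS,\qquad\lambda_\gamma=\gamma(\gamma+N+2b-2).
$$
If $\varphi$ is homogeneous of degree $\gamma$ and has no zero on the compact set ${\rm supp}\,\phi\subset\Sigma$, we have Picone's identity
\begin{equation}\label{Picone}
\cQ_\gamma(\phi)=\int_\Sigma\Big(\varphi^2\Big|\nabla_S\frac\phi\varphi\Big|^2+\frac{(V-\cL)\varphi}{\varphi}\,\phi^2\Big)t^{2b}dS .
\end{equation}

\begin{lemma}\label{ground}
Let $e$ be tangential. Then $\cQ_{m-1}((\partial_eW)^\pm)\le0$. If $\varphi>0$ is homogeneous of degree $m-1$ and $\cL\varphi\le V\varphi$ in $P$, then $\partial_eW/\varphi$ is locally constant in $P$. If the inequality is strict, then $\partial_eW=0$.
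\end{lemma}
{\it Proof.} Let $\psi=\pm\partial_eW$. The function $\phi_\epsilon=\chi_\epsilon(\psi-\epsilon)^+$ has compact support in $\Sigma$. Testing the equation for $\psi$ with $\chi_\epsilon\phi_\epsilon$ we get
$$
\cQ_{m-1}(\phi_\epsilon)\le\int_S\psi^2|\nabla_S\chi_\epsilon|^2t^{2b}dS+C\epsilon .
$$
The right-hand side tends to zero by \eqref{cap}. All assertions now follow from Fatou's lemma and \eqref{Picone}. \qed

\subsection{The profile with a dead core}
{\sc In this subsection $0<\mu<1/4$.}
\medskip

The function $t^mf(x_1/t)$ solves \eqref{model} if and only if
\begin{equation}\label{ODE}
Tf:=(1+s^2)f''-2(\kappa-1)sf'+\Lambda f=f^p .
\end{equation}
With $\omega=(1+s^2)^{1-\kappa}$ this reads $(\omega f')'=(1+s^2)^{-\kappa}(f^p-\Lambda f)$.

Suppose that $f(a)=f'(a)=0$ and $f>0$ to the right of $a$. In the variable $\int ds/\omega$ the second derivative of $f$ is $({\rm const}+o(1))f^p$. Multiplying by the first derivative and integrating twice we find $f(a+d)=d^\kappa\psi(d)$ with $\psi(0)^{p-1}=\mu^*(1+a^2)$. The equation becomes
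$$
\psi(d)=\int_0^1\!\!\int_0^{\tau'}\frac{\tau^{\kappa-2}\psi(\tau d)^p-\Lambda d^2\tau^\kappa\psi(\tau d)}{\omega(a+\tau'd)\,(1+(a+\tau d)^2)^{\kappa}}\,d\tau\,d\tau' .
$$
As in \cite[Lemma 2.1]{BP1}, for small $d_0$ the right-hand side is a contraction near the constant $\psi(0)$ in $C[0,d_0]$, with ratio close to $p$. It depends smoothly on $\psi$ and $a$. Hence there is exactly one such solution $f_a$, it depends smoothly on $a$, and $\psi(d)=\psi(0)+O(d)$. The variation $\zeta=-\partial f_a/\partial a$ satisfies
\begin{equation}\label{zeta}
T\zeta=pf_a^{p-1}\zeta,\qquad\zeta/f_a'\to1\ \text{ and }\ \zeta'=O((s-a)^{\kappa-2})\quad\text{as }s\downarrow a .
\end{equation}
We put $f_a=0$ for $s\le a$. To the right $f_a$ can be continued as long as it is positive.

We shall use the functions
$$
g=f^{1/\kappa},\quad\rho=\frac{f''}{f^p},\quad y=\frac{sf'}f,\quad Q=\kappa ff''-(\kappa-1)f'^2=\kappa^2g^{2\kappa-1}g'' .
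$$
Differentiation of \eqref{ODE} gives
\begin{equation}\label{Q}
(1+s^2)Q'=2(\kappa-2)sQ-2\mu ff',\qquad Q'=\kappa f^{1+p}\rho' .
\end{equation}
For $f=f_a$ we have $Q(a)=0$, so that
\begin{equation}\label{Qint}
Q(s)=-2\mu(1+s^2)^{\kappa-2}\int_a^s\omega ff'\,d\tau .
\end{equation}
Let $\bar m=\kappa-\beta_-$ and $\Pi(y)=(y-m)(y-\bar m)$. Then $1<m<\kappa-\frac12<\bar m<\kappa$, and \eqref{ODE} takes the two forms
\begin{align}
sy'&=(1-\rho)f^{p-1}-\Pi(y),\label{R1}\\
(1+s^{-2})\,sy'&=f^{p-1}-\Pi(y)-s^{-2}y(y-1).\label{R2}
\end{align}
Finally we define
$$
\cM=\{a:f_a'>0\text{ in }(a,\infty)\},\qquad\cM_0=\{a\in\cM:f_a=O(s^m)\text{ as }s\to\infty\}.
$$

\begin{lemma}\label{shoot}
The set $\cM$ is closed and bounded from below. The set $\cM\setminus\cM_0$ is open and contains $[0,\infty)$. If $a\in\cM_0$, then $y<m$ in $(a,\infty)$ and
\begin{equation}\label{size}
c(p)\le\mu(1+|a|)^{2\kappa-3}\le C(p).
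\end{equation}
\end{lemma}
{\it Proof.} By \eqref{Qint}, $Q<0$ up to and including the first zero of $f'$. Such a zero is therefore simple, and $\cM$ is closed. Before that zero $g$ is concave and
$$
\rho=\kappa gg''+\mu^*g'^2<\mu^*g'(a)^2=(1+a^2)^{-1}\le1 .
$$
By \eqref{R1}, $y'>0$ whenever $m\le y\le\bar m$. Thus once $y$ reaches $m$, it eventually stays above a constant larger than $m$, and $f'$ never vanishes. Hence $a\in\cM\setminus\cM_0$ if and only if $y$ exceeds $m$ before $f'$ vanishes, and $y<m$ if $a\in\cM_0$. This condition on $a$ is open. It holds for $a\ge0$, since then $y(a+)\ge\kappa$.

Let $a\in\cM$, $a\le-2$. By concavity $g\le2g(0)$ in $(0,|a|)$, while $g\ge g(0)/2$ and $g'\ge g'(0)$ in $(-1,0)$. Since $ff'=\kappa g^{2\kappa-1}g'$, \eqref{Qint} gives $-g''(s)\ge c\mu g'(0)s^{2\kappa-4}$ in $(0,|a|)$. Integrating we get $c\mu|a|^{2\kappa-3}\le1$. This bounds $\cM$ from below and proves the upper bound in \eqref{size}.

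If $a\in\cM_0$, then $t^mf(x_1/t)$ is a profile, and $f$ is convex by Lemma \ref{convex}. Thus $ff'$ increases, and \eqref{Qint} gives $-g''\le C\mu(1+s^2)^{\kappa-2}g'$. Also $g(s)\le g'(a)(s-a)$. At $s=4\kappa|a|$ we obtain
$$
\kappa-\tfrac12>y=\kappa sg'/g\ge(\kappa-\tfrac14)\exp\big(-C\mu(1+|a|)^{2\kappa-3}\big),
$$
which proves the lower bound. \qed

\begin{lemma}\label{variation}
Let $a\in\cM_0$. Then $f_a/s^m$ has a positive limit at infinity. The function $\zeta$ has exactly one zero in $(a,\infty)$, and as $s\to\infty$, $\zeta/s^{\bar m}$ has a negative limit and $s\zeta'/\zeta\to\bar m$.
\end{lemma}
{\it Proof.} Write $f=f_a$. Since $y<m$, $f/s^m$ decreases for $s>0$. If its limit were zero, the profile $t^mf(x_1/t)$ would have $e_1\in Z$, contrary to Lemma \ref{convex}.

In the variable $\log s$, the linear equations $Tv=f^{p-1}v$ and $Tv=pf^{p-1}v$ have constant coefficients up to exponentially small terms. By Levinson's theorem \cite[Ch.~3]{CL} each nontrivial solution is asymptotic to a nonzero multiple of $s^\gamma$, with $sv'/v\to\gamma$, where $\gamma=m$ or $\gamma=\bar m$. In particular $y\to m$.
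\smallskip

1. {\sl $\rho$ is strictly decreasing.} Since $Q(a)=0$ and $Q<0$, there are points arbitrarily close to $a$ where $Q'<0$. At a zero of $Q'$, \eqref{Q} and the convexity of $f$ give
$$
(1+s^2)Q''=2(\kappa-2)Q-2\mu(ff')'<0 .
$$
Hence $Q'$ cannot return to zero, and $\rho'<0$.
\smallskip

2. {\sl $y$ is nondecreasing for $s>0$.} Differentiating \eqref{R2} at a zero of $y'$ we find
$$
(1+s^2)y''=\frac{(1-p)y\,\Pi(y)}{s^2}\big(R(y)-s^2\big),\qquad R(y)=\frac{(y-1)(\kappa-y)}{(m-y)(\bar m-y)} .
$$
The function $R$ is nonpositive in $(0,1]$ and increasing in $[1,m)$. Let $(s_1,s_2)$ be a maximal interval of positive numbers in which $y'<0$. Then $s_1>0$ because $y'(0)>0$, and $s_2<\infty$ because $y<m=\lim y$. From $y''(s_1)\le0\le y''(s_2)$ we get $R(y(s_1))\le s_1^2<s_2^2\le R(y(s_2))$. This contradicts $y(s_2)<y(s_1)$.
\smallskip

3. Let $T_f=T-pf^{p-1}$. Then $T_ff=(1-p)f^p$ and $T_f(sf')=2f''$. For a linear combination $v$ of $f$ and $sf'$, \eqref{zeta} yields
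$$
K_v(s):=\omega(\zeta v'-v\zeta')=\int_a^s(1+\tau^2)^{-\kappa}\zeta\,T_fv\,d\tau .
$$
If $\zeta=O(s^m)$, then $K_v=O(s^{1-2b})\to0$ at infinity.

If $\zeta$ had no zero, $K_f$ would be positive and increasing. Then $\zeta/f$ would decrease, so that $\zeta=O(s^m)$ and $K_f\to0$, a contradiction. Let $s_0$ be the first zero and put $v=(y-\kappa\rho(s_0))f$. Then
$$
T_fv=2f^p(\rho-\rho(s_0)).
$$
By step 1, $K_v$ is positive and increasing up to the second zero of $\zeta$. From $K_v(s_0)>0$ we get $v(s_0)>0$, that is $y(s_0)>\kappa\rho(s_0)\ge0$. Thus $s_0>0$, and $v>0$ in $[s_0,\infty)$ by step 2. At a second zero we would have $K_v=-\omega v\zeta'<0$, so there is none. Consequently $K_v$ does not tend to zero, and $\zeta$ is of order $s^{\bar m}$. \qed

\begin{proposition}\label{unique}
The set $\cM_0$ consists of exactly one number $a_*$, and $a_*<0$.
\end{proposition}
{\it Proof.} By Lemma \ref{shoot}, $\min\cM\in\cM_0\subset(-\infty,0)$. Let $a\in\cM_0$ and put $d=(f_{a'}-f_a)/(a'-a)$. As $a'\to a$, $d\to-\zeta$ in $C^1_{loc}(a,\infty)$. Fix a large $s_1$. By Lemma \ref{variation}, for $a'$ near $a$ we have $d>0$ and $Y:=sd'/d>\kappa-\frac12$ at $s_1$. Moreover $f_{a'}'>0$ in $(a',s_1]$.

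As long as $f_{a'}$ and $d$ are positive, $Y$ satisfies \eqref{R2} with a nonnegative function in place of $f^{p-1}$. Since $-\Pi(\kappa-\frac12)=\frac14-\mu>0$ and $s_1$ is large, $Y$ stays above $\kappa-\frac12$. Thus $d'>0$ and $d\ge cs^{\kappa-1/2}$. It follows that $a'\in\cM\setminus\cM_0$ if $a'>a$, and that $f_{a'}$ cannot remain positive if $a'<a$.

So the points just to the right of any $a\in\cM_0$ lie in $\cM\setminus\cM_0$, and those just to the left lie outside $\cM$. Consider the component of $\cM\setminus\cM_0$ which begins at $\min\cM$. A finite right end point would belong to $\cM_0$, which is impossible. Hence $\cM_0=\{\min\cM\}$. \qed

We write $f_*=f_{a_*}$. For tangential unit vectors $\nu$ we call
$$
W_\nu(x)=t^mf_*(x'\cdot\nu/t)
$$
a {\sl wedge}. Its dead core $\{x'\cdot\nu\le a_*t\}$ has the opening angle $\theta={\rm arccot}|a_*|\in(0,\pi/2)$. By \eqref{size},
\begin{equation}\label{angle}
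c(p)\,\mu^{\frac{1-p}{1+3p}}\le\theta(p,\mu)\le C(p)\,\mu^{\frac{1-p}{1+3p}} .
\end{equation}

\subsection{Classification}
We call $c't^m$ the {\sl flat} profile. A profile is {\sl singular} if $Z$ is a linear subspace of dimension at most $N-2$.

\begin{proposition}\label{class}
(i) If $-\mu^*<\mu<0$, the only profile is the flat one.

(ii) If $0<\mu<1/4$, every profile is flat, a wedge or singular. In all cases $P$ is connected. There is no singular profile if $m\le2$.
\end{proposition}
{\it Proof.} (i) Let $U=t^bW$ and $\ell>0$. Since $\mu<0$, the function $(U(x',t)-U(x',2\ell-t))^+$ is subharmonic in the slab $0<t<\ell$. It vanishes on the boundary and has polynomial growth, so it is zero. Hence $\varphi=t^{-b}U_t\ge0$. In $P$ we have $(\cL-V)\varphi=2\mu t^{-b-3}U<0$, and so $\varphi>0$. By Lemma \ref{ground}, $W$ is independent of $x'$. Thus $W=c't^m$.

(ii) We distinguish two cases.
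\smallskip

{\bf (A)} {\sl $Z$ is not a linear subspace.} There is $e\in Z$ with $W(-e)>0$. By Lemma \ref{convex}, if $x,\tilde x\in P$, then the rays $x-se$ and $\tilde x-se$, $s\ge0$, lie in $P$. For large $s$ so does the segment from $x-se$ to $\tilde x-se$, by homogeneity. Thus $P$ is connected, and $-\partial_eW>0$ in $P$ by the strong maximum principle. By Lemma \ref{ground} all tangential derivatives are multiples of this one. After a rotation $W=t^mf(x_1/t)$, where $f$ is convex and $f'>0$ in $\{f>0\}$.

By \eqref{ODE}, $f^p>\Lambda f$ at all $s<0$ with $f(s)>0$. Hence $f(-\infty)<c'$. As $s\to\infty$ the functions $W(\cdot-se_1)$ decrease to the solution $f(-\infty)t^m$, so $f(-\infty)=0$. The convergence is uniform in $B_1^+$, and Lemma \ref{growth} (i) shows that $f$ vanishes near $-\infty$. Hence $f=f_a$ with $a\in\cM_0$, and $W$ is a wedge.
\smallskip

{\bf (B)} {\sl $Z$ is a linear subspace.} By Lemma \ref{convex}, $W$ is constant along $Z$. If $Z=\R^{N-1}$, it is flat. Otherwise it is singular, and $W(\cdot,1)$ is convex and tends to infinity on $Z^\perp$. Its zero set in $Z^\perp$ is compact and convex. Thus $P$ can be disconnected only if $Z^\perp$ is a line and this set is an interval $[s_1,s_2]$. Proposition \ref{unique} would then give $s_2=a_*<0<-a_*=s_1$, which is absurd.

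For $0\ne e\in Z^\perp$ the function $\partial_eW$ changes sign. By Lemma \ref{ground} and $V>0$, a combination $\phi$ of $(\partial_eW)^\pm$ with weighted mean zero satisfies $\int_S|\nabla_S\phi|^2t^{2b}<\lambda_{m-1}\int_S\phi^2t^{2b}$. Hence there is an $\cL$-harmonic function in $W^{1,2}(B_1^+)$ which is homogeneous of some degree $\gamma\in(0,m-1)$. Its tangential derivatives are bounded near the origin, as in Lemma \ref{convex}. If $\gamma<1$ they vanish, but $t^\gamma$ is not $\cL$-harmonic. Therefore $m>2$. \qed

\subsection{Solutions close to a profile}
{\sc In this subsection $0<\mu<1/4$, and $W$ is flat or equal to $W_{e_1}$.}
\medskip

We write $x'=(x_1,x'')$. A {\sl Jacobi field} is a function $v$ which vanishes a.e.\ outside $P$, solves $\cL v=Vv$ in $P\cap B_1^+$, and satisfies $v\in W^{1,2}(B_r^+)$ and $\sqrt V\,v\in L^2(P\cap B_r^+)$ for all $r<1$.

Any function of finite energy in this sense can be approximated by functions supported in $P$. Indeed one can truncate it, multiply by $\chi_\epsilon$, and cut off near $H\cap\partial P$, where locally $V\ge c\,{\rm dist}(\cdot,\partial P)^{-2}$. Thus Jacobi fields solve their equation in the variational sense and satisfy Caccioppoli's inequality.

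The form $\cQ_0$ has a discrete spectrum $\lambda_{\gamma_i}$, $0<\gamma_i\to\infty$, with orthonormal eigenfunctions $\phi_i$. Separation of variables gives
\begin{equation}\label{series}
v=\sum c_i|x|^{\gamma_i}\phi_i(x/|x|),
\end{equation}
because the other radial solutions $|x|^{2-N-2b-\gamma_i}$ have infinite energy.

\begin{lemma}\label{Jacobi}
(i) The flat profile has a positive Jacobi field $t^{\gamma}$ with $0<\gamma<m-1$. It has no nontrivial homogeneous Jacobi field of degree $m$.

(ii) The homogeneous Jacobi fields of $W_{e_1}$ of degree at most $m$ are of the form $(c_0+c\cdot x'')\partial_1W$.
\end{lemma}
{\it Proof.} Caccioppoli's inequality for difference quotients shows that the derivative of a Jacobi field, in a direction in which $W$ is constant, is again a Jacobi field. All degrees are positive. A homogeneous Jacobi field is therefore a polynomial in these variables. Its leading coefficients are homogeneous Jacobi fields independent of them.

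(i) Here $V=p\Lambda t^{-2}$. The fields independent of $x'$ are the multiples of $t^{\gamma}$, where $n=\gamma+b>b$ solves
$$
n(n-1)=p\Lambda-\mu=(\kappa-1)(\kappa-2)-(1-p)\mu .
$$
Clearly $n<\kappa-1$. Also $n>\kappa-2$. This is obvious if $\kappa-2\le\frac12$, and otherwise it follows from $2(\kappa-2)>1>(1-p)\mu$. Thus $m-\gamma\in(1,2)$ is not an integer.

(ii) The fields independent of $x''$ are those of the case $N=2$. One of them is $\partial_1W$, which is positive and of degree $m-1$. It suffices to exclude an eigenfunction $\phi$ on the arc $\Sigma$ which is orthogonal to it and has degree $\gamma\le m$.

Such a $\phi$ changes sign. By Lemma \ref{variation} it has a nodal interval $I$ in which $\varphi=t^m\zeta(x_1/t)$ has no zero. Since $\cL\varphi=V\varphi$, \eqref{Picone} and approximation give
$$
\int_I\varphi^2|\nabla_S(\phi/\varphi)|^2t^{2b}dS\le(\lambda_\gamma-\lambda_m)\int_I\phi^2t^{2b}dS\le0 .
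$$
Hence $\gamma=m$, and $\phi$ is a multiple of $\varphi$ in $I$, and so in $\Sigma$. But $\varphi$ is of order $t^{m-\bar m}=t^{1-2b}$ near $e_1$ and has infinite energy. \qed

\begin{lemma}\label{linearize}
Let $w_j$ solve \eqref{Ew} with coefficients $A_j,q_j$, and let $W_j$ solve \eqref{model}. Suppose that both converge uniformly to $W$ in $B_1^+$, that $\|w_j-W_j\|\le e_j$, and that $|A_j-I|+|q_j-1|=o(e_j)$ uniformly. Then a subsequence of $v_j=(w_j-W_j)/e_j$ converges in $L^2(B_r^+)$, for every $r<1$, to a Jacobi field.
\end{lemma}
{\it Proof.} Let $V_j=t^{-\sigma}(w_j^p-W_j^p)/(w_j-W_j)$, so that $V_j\ge p\,t^{-\sigma}\max\{w_j,W_j\}^{p-1}$. Then
$$
\cL_{A_j}v_j=q_jV_jv_j+\frac{q_j-1}{e_j}\,t^{-\sigma}W_j^p-t^{-2b}{\rm div}\Big(t^{2b}\frac{A_j-I}{e_j}\nabla W_j\Big).
$$
The last two terms tend to zero locally in the dual of $W^{1,2}$, because $t^{-\sigma}\in L^2$. By Caccioppoli's inequality $\int_{B_r^+}(|\nabla v_j|^2+V_jv_j^2)t^{2b}dx$ is bounded. The compact embedding gives a limit, which solves $\cL v=Vv$ in $P$. By Fatou's lemma it has finite energy and vanishes outside $P$. \qed

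\begin{corollary}\label{isolated}
The flat profile is isolated in the set of profiles.
\end{corollary}
{\it Proof.} If profiles $w_j\ne W$ converged to it, then $(w_j-W)/\|w_j-W\|$ would have a nontrivial Jacobi field of degree $m$ as a limit. \qed

\begin{proposition}\label{flatness}
There are $\epsilon_0,\alpha,C>0$ with the following property. Let $w$ solve \eqref{Ew} in $B_2^+$ with a contact point at the origin. Suppose that for some $\nu$ and $\epsilon\le\epsilon_0$
$$
|w-W_\nu|\le\epsilon,\qquad|A-I|+|q-1|\le\epsilon|x|^{\sigma_0}\quad\text{in }B_2^+ .
$$
Then there is $\bar\nu$ with $|\bar\nu-\nu|\le C\epsilon$ such that in $\overline{B_{1/4}^+}$
\begin{gather}
|w-W_{\bar\nu}|\le C\epsilon^\alpha|x|^{m+\alpha},\label{rate}\\
\begin{cases}w>0&\text{where }\ x'\cdot\bar\nu-a_*t>C\epsilon^\alpha|x|^{1+\alpha},\\
w=0&\text{where }\ x'\cdot\bar\nu-a_*t<-C\epsilon^\alpha|x|^{1+\alpha}.\end{cases}\label{trap}
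\end{gather}
\end{proposition}
{\it Proof.} By Lemma \ref{growth} all $w_r$, $r\le1$, are bounded in $B_2^+$ by a fixed constant $K$. Choose $0<\alpha_1\le\sigma_0$ such that no $\gamma_i$ lies in $(m,m+2\alpha_1)$. Put $W_{\nu,h}=W_\nu(\cdot-h\nu)$.
\smallskip

1. We claim that there are $\epsilon_1,C>0$ with the following property. Let $w\le K$ be a solution in $B_2^+$ with a contact point at $0$, let $|h|\le\frac12$, and suppose that
$$
\|w-W_{\nu,h}\|\le e\le\epsilon_1,\qquad|A-I|+|q-1|\le\epsilon_1e\quad\text{in }B_1^+ .
$$
Then there are $\nu'$ and $|h'|\le\frac14$ with
$$
|\nu'-\nu|+|h'-h|\le Ce,\qquad\|w_{1/2}-W_{\nu',2h'}\|\le2^{-\alpha_1}e .
$$
Otherwise we take counterexamples $w_j,h_j,e_j$ with $\epsilon_1\to0$, rotated so that $\nu$ is the first coordinate vector. By Lemma \ref{growth} a subsequence of $w_j$ converges uniformly in $B_1^+$ to some $W_{\nu,h}$, which has a contact point at $0$. Hence $h_j\to0$.

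By Lemma \ref{linearize}, $(w_j-W_{\nu,h_j})/e_j$ tends to a Jacobi field $v$ with $\|v\|\le1$. By \eqref{series}, orthogonality and Lemma \ref{Jacobi},
$$
v=(c_0+c\cdot x'')\partial_1W+\tilde v,\qquad|c_0|+|c|\le C,\qquad\|\tilde v_{1/2}\|\le2^{-2\alpha_1}.
$$
Let $h_j'=h_j-e_jc_0$ and let $\nu_j'$ be the direction of $(1,e_jc)$. Then $(W_{\nu_j',h_j'}-W_{\nu,h_j})/e_j$ tends to $v-\tilde v$ in $L^2(B_1^+)$, by dominated convergence. So the conclusion holds for large $j$, a contradiction.
\smallskip

2. We apply the claim successively to $w_{2^{-i}}$ with $e=C\epsilon\,\epsilon_1^{-1}2^{-i\alpha_1}$. We obtain $\nu_i$ and $|h_i|\le\frac12$ with
$$
\|w_{2^{-i}}-W_{\nu_i,h_i}\|+|\nu_{i+1}-\nu_i|+|h_i-\tfrac12h_{i+1}|\le C\epsilon2^{-i\alpha_1}.
$$
Thus $\nu_i$ converges to some $\bar\nu$. Since the $h_i$ are bounded, summation also gives $|h_i|\le C\epsilon2^{-i\alpha_1}$. Hence $\|w_r-W_{\bar\nu}\|\le C\epsilon r^{\alpha_1}$. Interpolation with the uniform H\"older bound proves \eqref{rate}.

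We have $W_{\bar\nu}\ge c\,(x'\cdot\bar\nu-a_*t)_+^\kappa$ in $\overline{B_1^+}$. This gives the first line of \eqref{trap}, and Lemma \ref{growth} (i) gives the second, after $\alpha$ is replaced by $\alpha/\kappa$. \qed

\begin{remark}\label{interior}
The proposition also holds at an interior free boundary point of $\Delta u=qu^p$. One takes full balls, $b=\sigma=0$, $\sigma_0=1$, $m=\kappa$, and in place of the wedges the functions $c_p(x\cdot n)_+^\kappa$, where $n\in\R^N$, $|n|=1$ and $c_p=(\mu^*)^{1/(p-1)}$. Lemmas \ref{growth} and \ref{linearize} are unchanged. So is Lemma \ref{Jacobi} (ii), because the solutions of $v''=(\kappa-1)(\kappa-2)x_1^{-2}v$ with finite energy are the multiples of $x_1^{\kappa-1}$. The proof above then applies word for word.
\end{remark}

\section{General domains}
\subsection{Asymptotic behavior at the boundary}
Let $u\ge0$ solve \eqref{original} near $\Gamma$ and satisfy \eqref{zero}. We sort the points $z\in\Gamma$ according to the behavior of $u(x)$ as $x\to z$:
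\begin{align*}
\Gamma_0:&\quad u\text{ vanishes in a neighborhood of }z,\\
\Gamma_+:&\quad u/\delta^{\beta_+}\text{ has a finite positive limit},\\
\Gamma_n:&\quad u=c'\delta^\kappa+o(|x-z|^\kappa),\\
\Gamma_w:&\quad u=\delta^\kappa f_*\big((x-z)\cdot\nu(z)/\delta\big)+o(|x-z|^\kappa),
\end{align*}
where $\nu(z)$ is a unit tangent vector. At a point of $\Gamma_n$ we have $u/\delta^\kappa\to c'$ nontangentially.

\begin{theorem}\label{thneg}
(i) If $\mu\le-\mu^*$, then $\Gamma=\Gamma_0$.

(ii) If $-\mu^*<\mu<0$, then $\Gamma=\Gamma_0\cup\Gamma_+\cup\Gamma_n$. Free boundary points $x$ can approach a point $z\in\Gamma$ only tangentially, that is with $\delta(x)=o(|x-z|)$.
\end{theorem}
{\it Proof.} Part (i) is Lemma \ref{growth} (ii). If $m>0$, then $u/\delta^{\beta_+}$ is continuous up to $\Gamma$. The sets $\Gamma_0$ and $\Gamma_+$ are open, and the remaining points are the contact points. At these $w_r\to c't^m$ by Lemma \ref{Weiss} and Proposition \ref{class} (i). So they belong to $\Gamma_n$, whose definition implies the last assertion. \qed

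\begin{theorem}\label{thpos}
Let $0<\mu<1/4$. There is $\alpha>0$ such that the following statements hold.
\begin{description}
\item[(i)] $\Gamma_w$ is a $C^{1,\alpha}$ submanifold of $\Gamma$ of dimension $N-2$ with normal $\nu$. Locally it has $\Gamma_0$ on one side and $\Gamma_+$ on the other. The error in its definition is $O(|x-z|^{\kappa+\alpha})$.
\item[(ii)] Near every point of $\Gamma_w$ the free boundary is a hypersurface of class $C^{1,\alpha}$ up to $\Gamma_w$. The dead core meets $\partial\Omega$ along $\Gamma_w$ at the angle $\theta(p,\mu)\in(0,\pi/2)$, which satisfies \eqref{angle}.
\item[(iii)] The set $\Gamma_s=\Gamma\setminus(\Gamma_0\cup\Gamma_+\cup\Gamma_n\cup\Gamma_w)$ has Hausdorff dimension at most $N-2$, and $\Gamma_+$ has density one at each of its points. It is empty if $2p/(1-p)\le\beta_+$, in particular if $p\le1/5$.
\end{description}
\end{theorem}
{\it Proof.} Let $z$ be a contact point. If one limit of $w_r$ is flat, then all are, by Lemma \ref{Weiss} and Corollary \ref{isolated}, and $z\in\Gamma_n$. If one limit is a wedge, then Proposition \ref{flatness} applies to some $w_{r_0}$, and $z\in\Gamma_w$. Otherwise all limits are singular and $z\in\Gamma_s$. Below, $\alpha$ may decrease from line to line.
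\smallskip

(i) Let $z\in\Gamma_w$. By continuity, Proposition \ref{flatness} applies with the same $r_0$ at all contact points near $z$. These points belong to $\Gamma_w$, and \eqref{rate} and \eqref{trap} hold there with uniform constants. We compare \eqref{trap} for two of them, $z_1$ and $z_2$, in a ball of radius $2|z_1-z_2|$. This gives
$$
|(z_1-z_2)\cdot\nu(z_1)|\le C|z_1-z_2|^{1+\alpha},\qquad|\nu(z_1)-\nu(z_2)|\le C|z_1-z_2|^\alpha .
$$
Every coordinate line in the direction $\nu(z)$ which passes close to $z$ leads from $\Gamma_0$ to $\Gamma_+$. It therefore contains a contact point, and near $z$ only one. Thus the contact points near $z$ form a $C^{1,\alpha}$ graph.
\smallskip

(ii) Let $x_0$ be a free boundary point near $z$ and put $r=\delta(x_0)$. Let $z_1\in\Gamma_w$ be closest, within $\partial\Omega$, to the projection of $x_0$. In the coordinates at $z_1$, $x_0'$ is parallel to $\nu(z_1)$. By \eqref{trap}, $|x_0-z_1|\le Cr$, and $x_0$ lies within $Cr^{1+\alpha}$ of the plane $x'\cdot\nu(z_1)=a_*t$. Let $n(z_1)$ be the unit normal of this plane which points out of the dead core.

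Put $\epsilon=\alpha/(\kappa+1)$ and $R=r^{1+\epsilon}$. By \eqref{rate} and the expansion of $f_*$ at $a_*$,
$$
\big|R^{-\kappa}u(x_0+Rx)-c_p(x\cdot n(z_1))_+^\kappa\big|\le Cr^\epsilon\quad\text{for }|x|<2 .
$$
We have $\Delta u=qu^p$ with $q=1-\mu\delta^{-2}u^{1-p}$. The interior form of Lemma \ref{growth} (iii) gives $|q(x_0+Rx)-1|\le Cr^{2\epsilon}|x|^2$. We can thus use Remark \ref{interior} and argue as in (i). The free boundary is a $C^1$ hypersurface near $x_0$, with $u=0$ on one side, and its normal satisfies
$$
|n(x_0)-n(z_1)|\le Cr^\epsilon,\qquad|n(x_0)-n(x)|\le C\big(|x-x_0|/R\big)^\alpha
$$
for all free boundary points $x$ with $|x-x_0|\le r^{1+2\epsilon}$.

For such $x$ the last bound is at most $C|x-x_0|^{\alpha\epsilon/(1+2\epsilon)}$. For the other free boundary points $x$ near $z$, both $\delta(x)$ and $\delta(x_0)$ are at most $C|x-x_0|^{1/(1+2\epsilon)}$. We then use the first bound at both points, together with (i). Hence $n$ is H\"older continuous up to $\Gamma_w$, where it equals the normal of the wedge.
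\smallskip

(iii) Let $z\in\Gamma_s$ and $\epsilon>0$. All limits of $w_r$ are singular. Hence for all small $r$ the set $(\Gamma\setminus\Gamma_+)\cap B_r(z)$ lies within $\epsilon r$ of some plane of dimension $N-2$. This gives the density. It also shows that this set can be covered by $C\epsilon^{2-N}$ balls of radius $\epsilon r$. We iterate the covering on the set of those $z$ for which it is possible for all $r<1/j$, and let $j\to\infty$. We find $\dim\Gamma_s\le N-2+C/|\log\epsilon|$, where $\epsilon$ is arbitrarily small. Finally $2p/(1-p)\le\beta_+$ means that $m\le2$, and Proposition \ref{class} applies. \qed

\subsection{Global solutions}
Let $0<\mu<C_H(\Omega)$, let $G\ge0$ be smooth on $\partial\Omega$, and let $\Gamma$ be the interior of $\{G=0\}$. For $\lambda>0$ we denote by $u_\lambda$ the solution of \eqref{original}, \eqref{datum} with datum $\lambda G$.

\begin{theorem}\label{thgen}
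(i) There is $\eta>0$, independent of $G$, such that for almost every $\lambda>0$ the set $\Gamma_n\cup\Gamma_s$ of $u_\lambda$ has Hausdorff dimension at most $N-2-\eta$. If $N=2$ it is empty.

(ii) There is a datum $G$ such that $\Gamma_w\ne\emptyset$ for almost every $\lambda\in[1,2]$.
\end{theorem}

For the proof we need the comparison principle of \cite{BP2}. Let $u$ be a solution and $\bar u\ge0$ an upper solution with $v=(u-\bar u)^+=o(\delta^{\beta_-})$. Then $v\le C\delta^{\beta_+}$ by Lemma \ref{PL}, so $v$ belongs to the unweighted space $W^{1,2}_0(\Omega)$. Since $\mu<C_H(\Omega)$, it vanishes.

If $\lambda<\lambda'$, then $(\lambda/\lambda')u_{\lambda'}$ is an upper solution. Therefore
\begin{equation}\label{order}
u_{\lambda'}-u_\lambda\ge\frac{\lambda'-\lambda}{\lambda}\,u_\lambda .
\end{equation}

{\it Proof of Theorem \ref{thgen}.} (i) Let $\mathcal K$ be the set of flat and singular profiles. By Proposition \ref{flatness} a profile close to a wedge is a wedge, so $\mathcal K$ is compact.
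\smallskip

1. For every $W\in\mathcal K$ there is $\phi$ with compact support in $\Sigma$ and $\cQ_{m-1}(\phi)<0$. For the flat profile we take $\chi_\epsilon t^\gamma$, with $\gamma$ as in Lemma \ref{Jacobi} (i). Let $W$ be singular, and recall that $\Sigma$ is connected. If the form were nonnegative, its equation would have a positive solution in $\Sigma$, by the Allegretto--Piepenbrink theorem \cite{Ag}. By Lemma \ref{ground} no $\partial_eW$ could then change sign, which is false.
\smallskip

2. Fix $c_0>0$ such that $\max_St^bW\ge2c_0$ for all profiles. Let $w$ and $\tilde w$ correspond to $u_\lambda$ and $u_{\lambda'}$, $\lambda<\lambda'$, in the coordinates at $z\in\Gamma$. Put
$$
M(r)=\min\{\tilde w(x)-w(x):\ |x|=r,\ t^bw(x)\ge c_0r^\kappa\}.
$$
We claim that for each $W\in\mathcal K$ there is $\vartheta\in(0,\frac12)$ such that
\begin{equation}\label{sep}
M(\vartheta r)\ge2\vartheta^{m-1}M(r)
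\end{equation}
whenever $r$ and $\sup_{B_2^+}|w_r-W|$ are small enough, uniformly in $z,\lambda,\lambda'$.

By step 1 there is a smooth domain $D\Subset\Sigma$ which contains $S\cap\{t^bW\ge c_0/2\}$ and on which the first Dirichlet eigenvalue of $\cQ_0$ is $\lambda_\gamma$ with $0<\gamma<m-1$. Let $\phi_D>0$ be the eigenfunction.

Consider any sequence with $r\to0$ and $w_r\to W$. The functions $(\tilde w-w)(rx)/M(r)$ are nonnegative and equal to $1$ at a point of $D$. They solve linear equations whose potentials lie between $o(1)$ and $V+o(1)$ on compact subsets of $P\cap B_2$. By Harnack's inequality a subsequence converges to a function $d>0$ with $\cL d\le Vd$ and $d\ge c_1\phi_D$ on $D$. Here $c_1$ depends only on $W$ and $D$. The maximum principle gives $d\ge c_1|x|^\gamma\phi_D(x/|x|)$ in the part of $B_1$ spanned by $D$. Thus $\liminf M(\vartheta r)/M(r)\ge c_2\vartheta^\gamma$, with $c_2$ independent of $\vartheta$. This proves \eqref{sep} for small $\vartheta$.
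\smallskip

3. We cover $\mathcal K$ by finitely many of these neighborhoods. Let $\vartheta_0$ be the smallest of the corresponding numbers $\vartheta$, and define $\eta$ by $\vartheta_0^{\eta}=\frac12$. If $z\in\Gamma_n\cup\Gamma_s$, then for all small $r$ the inequality \eqref{sep} holds with one of these $\vartheta$, for all $\lambda'>\lambda$.

For large $j$ let $E_j$ be the set of such pairs $(z,\lambda)$ for which this is true for all $r\le1/j$, and for which $1/j\le\lambda\le j$ and $\partial\Omega\cap B_{8/j}(z)\subset\Gamma$. If $(z,\lambda)\in E_j$, then \eqref{order} and \eqref{sep} yield radii $r_i\to0$ with $r_0=1/j$, $r_{i+1}\ge\vartheta_0r_i$ and
$$
M(r_i)\ge c(j)\,(\lambda'-\lambda)\,r_i^{m-1-\eta}.
$$
If also $(z',\lambda')\in E_j$ and $|z-z'|\le r_i$, then $M(r_i)\le C(j)r_i^m$ by Lemma \ref{growth} (iii) at $z'$. Consequently
$$
|\lambda-\lambda'|\le C(j)\,|z-z'|^{1+\eta}\quad\text{for }(z,\lambda),(z',\lambda')\in E_j .
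$$
Cover $\partial\Omega$ by $Cr^{1-N}$ balls of radius $r$. Each of them meets $\{z:(z,\lambda)\in E_j\}$ only for $\lambda$ in an interval of length $Cr^{1+\eta}$. If $n_r(\lambda)$ counts the intervals containing $\lambda$, then $\int r^{N-2-\eta}n_r\,d\lambda\le C$. By Fatou's lemma $\liminf_{r\to0}r^{N-2-\eta}n_r(\lambda)<\infty$ for almost every $\lambda$. Taking the union over $j$ we obtain (i).
\medskip

(ii) We use the coordinates at some $z\in\partial\Omega$. For small $r$ choose $0\le G\le r^{\kappa-1-\beta_-}$, with equality on the right for $|x'|\le r$ and with support in $\{|x'|\le2r\}$. Let $\lambda\in[1,2]$. Comparison with a small multiple of the solution with datum $1$ gives $u_\lambda\le Cr^{\kappa-1-\beta_-}\delta^{\beta_-}$. Fix a point $z_0\ne z$ on the same component of $\partial\Omega$. By Lemmas \ref{PL} and \ref{growth} (i), $z_0\in\Gamma_0$ if $r$ is small.

The function $v(x)=r^{1-\kappa}\hat u_\lambda(rx)$ satisfies $v\le Ct^{\beta_-}$ and $0\le\hat Lv\le Cr^{1-p}$ in $B_5^+$, where $\hat L$ is now the dilated operator. Let $\epsilon$ be as in Lemma \ref{PL} and put
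$$
\underline v=t^{\beta_-}\big(\tfrac12-|x'|^2-Kt^\epsilon\big).
$$
For large $K$ we have $\hat L\underline v\ge1$ where $\underline v>0$. Hence $v\ge\underline v$ by \eqref{MP}. For small $r$ the interior Harnack inequality then gives $v\ge c>0$ at $(3e_1,\frac18)$. By Lemma \ref{PL}, $v\le Ct^b$ in the half ball of radius $\frac12$ around $(3e_1,0)$. There \eqref{Harnack}, applied to $w_r=v/(rt^b)$, gives
$$
c/r\le C\big(w_r(3e_1,0)+r^{-p}\big).
$$
So the boundary point with coordinates $3re_1$ belongs to $\Gamma_+$ if $r$ is small.

This point and $z_0$ lie in the same component of $\Gamma$. The set $\Gamma_n\cup\Gamma_s$ is closed in $\Gamma$. By (i) it has zero $(N-2)$-dimensional measure for almost every $\lambda$, and then it does not disconnect that component. Since $\Gamma_0$ and $\Gamma_+$ are open and disjoint, $\Gamma_w$ is not empty. \qed

\begin{remark}
\begin{enumerate}
\item Theorems \ref{thneg} and \ref{thpos} are local. They do not require $\mu<C_H(\Omega)$.
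\item By \eqref{angle} the angle tends to zero as $\mu\downarrow0$. This agrees with the tangential contact found in \cite{WY} for $\mu=0$.
\item We have not decided whether $\Gamma_s$ can be nonempty when $2p/(1-p)>\beta_+$, or whether the limit profile is unique at its points. For the corresponding uniqueness question in the interior see \cite{CT}. Zeros of $G$ which are not interior to $\{G=0\}$ are not treated here; at such points the rate at which $G$ vanishes also matters.
\end{enumerate}
\end{remark}

\end{document}
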